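\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Nonresonance and intersection products]
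{Nonresonance and intersection products for arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cohomology of an arrangement complement in $\bP^n$,
with coefficients in a complex local system of any rank, vanishes in
degrees at most $n-s$ when a suitable product of $s$ divisor classes
is supported on the nonresonant part of the boundary.  Thus cohomology
in degree $k<n$ forces a balanced weight on the nested sets of $n-k$
resonant edges.  We give conditions under which this weight can be
taken nonnegative, and an example where it cannot.  The theorems of
Cohen--Dimca--Orlik and Xie follow from the case $s=1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be the complement of a nonempty hyperplane arrangement $\A$ in
$\bP^n$, and let $\LL$ be a complex local system of finite rank on
$M$.  Since $M$ is affine, $H^k(M,\LL)=0$ for $k>n$.  One says that
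$\LL$ is {\em nonresonant} if these groups also vanish for $k<n$.
Hypergeometric integrals and the monodromy of Milnor fibers \cite{CS}
both lead to the problem of deducing such vanishing from the local
monodromy of $\LL$.

The first criteria are due to Kohno \cite{Ko}, to Esnault, Schechtman,
and Viehweg \cite{ESV}, and to Schechtman, Terao, and Varchenko
\cite{STV}.  Extending work of Libgober \cite{Li}, Cohen, Dimca, and
Orlik \cite{CDO} showed that it is enough to control the monodromy
along one hyperplane.  More general coefficient modules are treated in
\cite{DSY}, and line arrangements in \cite{BDY}.  For local systems of
rank one, Xie \cite{Xi} recently weakened the hypothesis of \cite{CDO}
to a system of linear inequalities.  We regard these conditions as
relations among divisor classes, and show that relations of higher
degree give vanishing theorems as well.

Recall that an edge $X$, that is, a nonempty intersection of
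hyperplanes of $\A$, is {\em dense} if the hyperplanes through $X$
form an irreducible arrangement.  Blowing up the dense edges in order
of increasing dimension produces a smooth projective variety $Z$.  The
boundary $D=Z\setminus M$ has simple normal crossings, with one
component $D_X$ for each dense edge $X$, see \cite{DP,STV}.  Let
$x_X\in H^2(Z,\Q)$ be the class of $D_X$, and let $h$ be the pullback
of the hyperplane class.  Then
\begin{equation} \label{eqn:h}
h=\sum_{X\subseteq H}x_X\qquad\text{for every } H\in\A.
\end{equation}

Call a dense edge $X$ {\em resonant} if $1$ is an eigenvalue of the
monodromy of $\LL$ about $D_X$.  Let $U\subseteq Z$ be the complement
of the divisors $D_X$ with $X$ not resonant.  Call a class in
$H^2(Z,\Q)$ {\em positive} if it is the sum of an ample class and a
nonnegative combination of the components of $D$.  Call it {\em free}
if it is the Chern class of a globally generated line bundle.  For
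instance, $h$ is both positive and free.

\begin{thm} \label{thm:main}
Let $1\le s\le n$, and let $\eta_1,\dots,\eta_s$ be positive classes,
of which the first $s-1$ are free.  Assume that $\eta_1\cdots\eta_s$
restricts to zero in $H^{2s}(U,\Q)$.  Then
\[
H^k(M,\LL)=0\quad\text{for all } k\le n-s.
\]
\end{thm}

The assumption holds whenever the product lies in the ideal generated
by the classes $x_X$ with $X$ not resonant.  The ring $H^*(Z,\Q)$ has
a combinatorial presentation \cite{DP,FY}, so for given classes this
is a matter of linear algebra.  By \eqref{eqn:h}, the case $s=1$,
$\eta_1=h$ contains \cite[Theorem 1]{CDO}.  More generally, taking all
$\eta_i=h$ shows that $H^i(M,\LL)=0$ for $i\le k$ as soon as a general
$k$-plane is {\em homologous} in $Z$ to a rational cycle lying on the
nonresonant divisors.

Theorem \ref{thm:main} has a dual form.  A set $\sigma$ of dense edges
is {\em nested} if $D_\sigma=\bigcap_{X\in\sigma}D_X$ is nonempty.
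Equivalently, the members of $\sigma$ have a common point, and no two
or more pairwise incomparable members intersect in a dense edge.  We
call $\sigma$ resonant if all its members are.  Let $e_X\in\R^\A$ be
the indicator function of the hyperplanes containing $X$, and let
$\mathbf 1$ be the constant function.  A real function $\gamma$ on the
nested sets with $s$ elements is a {\em balanced weight of dimension
$s$} if, for each nested set $\tau$ with $s-1$ elements,
\begin{equation} \label{eqn:balance}
\sum_{X}\gamma(\tau\cup\{X\})\,e_X\ \in\ \R\mathbf 1+\sum_{X'\in\tau}\R e_{X'}.
\end{equation}
The sum on the left is over the $X\notin\tau$ for which
$\tau\cup\{X\}$ is nested.  These are the Minkowski weights of Fulton
and Sturmfels \cite{FS} on the nested set fan.

\begin{thm} \label{thm:weights}
Let $\A$ be essential, and suppose that $H^k(M,\LL)\ne0$ for some
$k<n$.  Put $s=n-k$.
\begin{enumerate}
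\item[(a)] There is a nonzero balanced weight of dimension $s$
supported on the resonant nested sets.
\item[(b)] If $s=1$, or if no resonant nested set has more than $s$
elements, this weight can be chosen nonnegative.
\item[(c)] There is an example with nine hyperplanes in $\bP^5$, $\LL$
of rank one, and $k=2$, in which it cannot be chosen nonnegative.
\end{enumerate}
\end{thm}

For $s=1$ and $\LL$ of rank one, part (b) is Xie's criterion.  Part
(a) extends it to all ranks and degrees, and part (c) shows that such
an extension must allow signs.

We prove Theorem \ref{thm:main} in Section \ref{sec:proof}, and the
first two parts of Theorem \ref{thm:weights} in Section
\ref{sec:weights}.  Section \ref{sec:compare} relates these results to
earlier criteria and contains the example of part (c).  Milnor fibers
are considered in Section \ref{sec:mf}, and varieties other than
arrangement complements in Section \ref{sec:gen}.

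\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The argument does not involve hyperplanes.  In this section, $Z$ is
any smooth projective variety of dimension $n$, $D$ is a simple normal
crossing divisor, and $\LL$ is a local system on $M=Z\setminus D$.
Positive and free classes are defined as above.  Call a Zariski open
set $U\subseteq Z$ {\em admissible} if, at each point outside $U$, the
local monodromy group of $\LL$ fixes no nonzero vector.  The set $U$
of the Introduction is admissible, so it suffices to prove the
following.

\begin{thm} \label{thm:general}
Theorem \ref{thm:main} holds for every such triple $(Z,D,\LL)$ and
every admissible open set $U$.
\end{thm}

If an effective divisor $E$ with support $D$ were a fiber of a map to
a curve, its nearby cycles would give a complex whose cohomology
satisfies the hard Lefschetz theorem.  For arbitrary $E$ one still
gets an operator $d$, but $d^2$ is a multiple of the class of $E$.
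The hypothesis of the theorem will make $d^2$ vanish on a suitable
summand.  Hard Lefschetz then turns vanishing above the middle degree
into vanishing below it.

Let $j:M\to Z$ be the inclusion, and consider the perverse sheaves
\[
\KK=Rj_*\LL[n],\qquad \II=j_{!*}\LL[n],\qquad \CC=\KK/\II.
\]
We begin with a variant of the local calculation in \cite{CDO}.

\begin{lem} \label{lem:kill}
A class in $H^*(Z,\Q)$ which restricts to zero on an admissible open
set $U$ annihilates $\bH^*(Z,\F)$ for every composition factor $\F$ of
$\KK$.
\end{lem}
\begin{proof}
Work in a small polydisc centered at a point $x\notin U$.  The local
monodromy group is abelian and fixes no nonzero vector, so $\LL$ is an
iterated extension of nontrivial local systems of rank one.  The
direct image of each of these is an external product of perverse
sheaves on discs.  At least one factor is the extension by zero of a
nontrivial rank one local system, which is simple and has zero costalk
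at the origin.  Hence, on the polydisc, $\KK$ has a finite filtration
whose quotients are external products of simple perverse sheaves, each
with such a factor.  These quotients are simple, with zero costalk at
$x$.  The restriction of $\F$ is an iterated extension of some of
them, so its costalk at $x$ is zero too.  It follows that
$\bH^*(Z,\F)=\bH^*(U,\F)$, which gives the assertion.
\end{proof}

Next we need some linear algebra.  By a {\em Lefschetz space} we mean
a finite dimensional complex vector space $V=\bigoplus V_l^a$ with
commuting operators
\[
N:V_l^a\to V_{l-2}^a,\qquad \omega:V_l^a\to V_l^{a+2},\qquad
d:V_l^a\to V_{l-1}^{a+1},
\]
such that $N^l:V_l\to V_{-l}$ and $\omega^a:V^{-a}\to V^a$ are
isomorphisms for $l,a\ge0$.  We do not require $d^2=0$.  The gradings,
$N$, and $\omega$ determine an action of $\SL_2\times\SL_2$.  Let $w$
be the product of the two Weyl elements.  We say that $V$ is {\em
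polarized} by a Hermitian inner product if the $V_l^a$ are mutually
orthogonal and
\begin{equation} \label{eqn:pol}
\langle dx,wy\rangle=\varepsilon\,\langle x,wdy\rangle
\end{equation}
for bihomogeneous $x,y$, where $\varepsilon\neq0$ depends only on the
bidegrees.  The first half of the next proof is the argument of
Deligne and Saito \cite{Sai1}, in the form given by Guill\'en and
Navarro Aznar \cite{GN}.

\begin{lem} \label{lem:linear}
Let $V$ be a polarized Lefschetz space with $d^2=0$ and $(V/NV)_0=0$.
Then $\omega^a:H^{-a}(V/NV,d)\to H^a(V/NV,d)$ is an isomorphism for
all $a\ge0$.
\end{lem}
\begin{proof}
As $d$ commutes with $N$ and $\omega$, it is zero or an extremal
vector in a copy of $\C^2\otimes\C^2$ in $\End V$.  The anticommutator
is an equivariant map from
\[
\Sym^2(\C^2\otimes\C^2)=(\Sym^2\C^2\otimes\Sym^2\C^2)\oplus\C
\]
to $\End V$, and it kills the first summand because $d^2=0$.  So, with
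$d'=wdw^{-1}$, the operator $\Delta=dd'+d'd$ commutes with
$\SL_2\times\SL_2$.  By \eqref{eqn:pol}, $d'$ is in each bidegree a
nonzero multiple of the adjoint $d^*$.  The images of $d$ and $d^*$
are orthogonal, so $\ker\Delta=\ker d\cap\ker d^*$.  This space maps
isomorphically onto $H=H(V,d)$, which therefore has both Lefschetz
properties.

We have $(V/NV)_l=0$ for $l\le0$.  Since $N:V_{l+2}\to V_l$ is
injective for $l\ge-1$, there is for each $l\ge1$ an exact sequence
\[
H_{l+2}\xrightarrow{N}H_l\to H(V/NV,d)_l\to H_{l+1}\xrightarrow{N}H_{l-1}.
\]
The last map is injective.  Thus $H(V/NV,d)_l=H_l/NH_{l+2}$ is a
representation of the second factor $\SL_2$, as required.
\end{proof}

Assume now that $\LL$ is semisimple.  Fix an ample class $\omega$ and
an effective divisor $E$ with support $D$.  For a local equation $f$
of $E$, let $\Psi_f$ be the perverse sheaf of unipotent nearby cycles
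of $\II$.  Let $T$ be its monodromy, $N=\log T$, and $W$ the monodromy
filtration centered at $0$.  The cokernel of $N$ is canonically $\CC$.
If $u$ is a unit, a local choice of $\log u$ gives an isomorphism
$\Psi_f\cong\Psi_{uf}$ which commutes with $T$ and induces the
identity on $\CC$.  Another choice changes it by a power of $T$.
Since $T$ acts trivially on $W_l/W_{l-2}$, the subquotients
$\gr_l\Psi_f$ and $W_l/W_{l-2}$ glue to perverse sheaves $\GG_l$ and
$\QQ_l$ on $Z$.  The extensions
\[
0\to\GG_{l-1}\to\QQ_l\to\GG_l\to0
\]
define morphisms $\delta:\GG_l\to\GG_{l-1}[1]$ commuting with $N$.
Put
\[
V_l^a=\bH^a(Z,\GG_l),
\]
and let $d$ be the operator on $V$ induced by $\delta$.  The images of
the $W_l$ form a global filtration of $\CC$, with
$\gr_l\CC=\GG_l/N\GG_{l+2}$.  This is zero for $l<0$, and is the
primitive summand of $\GG_l$ for $l\ge0$.  Hence $(V/NV,d)$ is the
$E_1$ page of the spectral sequence of the filtered object $\CC$.

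We use the following three facts from the theory of twistor
$\mathcal D$-modules of Sabbah and Mochizuki.  They extend results of
Saito \cite{Sai1,Sai2} on Hodge modules, and rest on the theorem that
semisimple perverse sheaves on a projective variety underlie
polarizable pure twistor $\mathcal D$-modules \cite{Mo1}.

\begin{enumerate}
\item[(T1)] Let $\F$ be a semisimple perverse sheaf on a projective
variety.  Hard Lefschetz holds for $\bH^*(\F)$.  The direct image of
$\F$ under a morphism of projective varieties is a sum of shifted
semisimple perverse sheaves.  If $Y$ is a general member of a linear
system without base points, then $\F|_Y[-1]$ is a semisimple perverse
sheaf.  See \cite{Sab,Mo1}.

\item[(T2)] Let $\Psi$ be the unipotent nearby cycles along
$Z\times\{0\}$ of a semisimple perverse sheaf on $Z\times\bP^1$.  Then
each $\gr_l\Psi$ is semisimple.  The space
$\bigoplus\bH^a(Z,\gr_l\Psi)$, with $N$, $\omega$, and the first
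differential of the spectral sequence, is a polarized Lefschetz space
in which summands with different strict supports are orthogonal.  See
\cite[Theorem 6.1.1, Corollary 4.2.11, and their proofs]{Sab}.

\item[(T3)] For semisimple $\LL$, the sheaf $\CC$ underlies a mixed
twistor $\mathcal D$-module whose weight filtration is, up to a shift,
the filtration above.  Consequently its spectral sequence degenerates
at $E_2$.  Moreover, for a smooth subvariety $Y$ transverse to the
strata of $D$, the map $\bH^*(Z,\CC)\to\bH^*(Y,\CC|_Y)$ is strict for
the induced filtrations.  See \cite{Mo2}, and \cite{Ba} for a survey
of the tame purely imaginary case needed here.
\end{enumerate}

\begin{lem} \label{lem:curved}
The sheaves $\GG_l$ are direct sums of composition factors of $\KK$,
and $V$ is a polarized Lefschetz space.  Furthermore,
$d^2=[E]\cdot\varphi$ for some endomorphism $\varphi$ of $V$.
\end{lem}
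\begin{proof}
By the primitive decomposition, $\GG_l$ is a sum of sheaves
$\gr_m\CC$.  These are pure by (T3), hence semisimple.

Choose a rational function $f$ with divisor $E+B_1-B_2$, where $B_1$
and $B_2$ are very ample and $B=B_1\cup B_2$ contains the support of
no composition factor of $\KK$.  Place $\LL[n]$ on the graph of $f$
over $M\setminus B$, take the intermediate extension to
$Z\times\bP^1$, and form $\Psi$ as in (T2).  On $Z\setminus B$ we have
$\Psi=\Psi_f$.  By semisimplicity,
\[
\gr_l\Psi=\GG_l\oplus\GG_l',
\]
with $\GG'_l$ supported in $B$, and $N$ respects this decomposition.
The component $\GG_l\to\GG_{l-1}[1]$ of the connecting morphism of
$\Psi$ agrees with $\delta$ on $Z\setminus B$.  It therefore agrees
with $\delta$ on $Z$.  Indeed, an extension of $\GG_l$ by $\GG_{l-1}$
has no composition factor supported in $B$, so it is the intermediate
extension of its restriction to $Z\setminus B$, and it splits if that
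restriction does.  Thus the space in (T2) is the orthogonal sum of two
subrepresentations of $\SL_2\times\SL_2$, one of which is $V$, and $d$
is the component $V\to V$ of the differential.  So \eqref{eqn:pol}
holds on $V$.

For the last assertion we pass, as in Verdier's specialization
\cite{Ve}, to the $\C^*$-bundle $p:P\to Z$ of $\mathcal O(E)$.  The
divisor $p^*E$ has a global equation, so the $p^*\QQ_l[1]$ are the
subquotients $W_l/W_{l-2}$ of a single filtered perverse sheaf on $P$.
Hence $p^*(\delta\circ\delta)=0$.  The Gysin sequence
\[
\Hom(\GG_l,\GG_{l-2})\xrightarrow{[E]}\Hom(\GG_l,\GG_{l-2}[2])
\to\Hom(p^*\GG_l,p^*\GG_{l-2}[2])
\]
shows that $\delta\circ\delta$ is the product of $[E]$ with a morphism
$\GG_l\to\GG_{l-2}$.
\end{proof}

Let $\eta_1,\dots,\eta_c$ be free classes, where $0\le c<n$, and put
$\Pi=\eta_1\cdots\eta_c$.  Let $Y\subseteq Z$ be the intersection of
general members of the corresponding linear systems.

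\begin{lem} \label{lem:split}
Let $\F$ be a semisimple perverse sheaf on $Z$, and let $Y$ be general
with respect to $\F$.  Let $r:\bH^*(Z,\F)\to\bH^*(Y,\F|_Y)$ be the
restriction, and $g$ the Gysin map in the other direction, so that
$gr=\Pi$.  Then
\[
\ker r=\ker\Pi,\qquad \im g=\im\Pi,\qquad
\bH^*(Y,\F|_Y)=\im r\oplus\ker g.
\]
\end{lem}
\begin{proof}
The first two equalities say that $g$ maps $\im r$ isomorphically onto
$\im g$, so they imply the third.  Let $c=1$.  By (T1) and proper base
change, we may assume that $Z$ is a projective space and $Y$ a general
hyperplane.  Consider
\[
\bH^a(Z,\F)\xrightarrow{r}\bH^a(Y,\F|_Y)\xrightarrow{g}\bH^{a+2}(Z,\F).
\]
By Artin vanishing, $g$ is injective for $a\ge0$ and $r$ is surjective
for $a\le-2$.  By hard Lefschetz, $gr$ is injective for $a\le-1$ and
surjective for $a\ge-1$.  Both equalities follow in every degree.

For $c>1$, write $\Pi=\eta_1\Pi'$, $r=r'r_1$, and $g=g_1g'$, and apply
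induction to the first hypersurface, using (T1).  If $\Pi x=0$, then
$\Pi'r_1x=r_1\Pi'x=0$, so $r'r_1x=0$.  Similarly,
$\im g=g_1(\im\Pi')=\Pi'(\im g_1)=\im\Pi$.
\end{proof}

\begin{prop} \label{prop:zero}
Let $M$ be affine and $\LL$ semisimple.  Assume that $\Pi\cdot[E]$
annihilates $\bH^*(Z,\F)$ for every composition factor $\F$ of $\KK$.
Then the restriction $H^k(M,\LL)\to H^k(M\cap Y,\LL)$ is zero for
$k<n-c$.
\end{prop}
\begin{proof}
We first reduce to the case where
\begin{equation} \label{eqn:stable}
\bH^*(Z,\II)=0\quad\text{and}\quad\bH^*(Z,\gr_0\CC)=0,
\end{equation}
and the same holds on $Y$.  Let $\LL_0$ be the local system on
$\bP^1\setminus\{0,1,\infty\}$ with monodromies $-1,1,-1$.  Its
perverse direct image $\KK_0$ has two composition factors: the
intermediate extension $\II_0$, which has no cohomology, and the
skyscraper sheaf at $1$.  Replace $Z$ by $Z\times\bP^1\times\bP^1$ and
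$\LL$ by $\LL\boxtimes\LL_0\boxtimes\LL_0$.  Pull back the $\eta_i$,
$Y$, and $E$, and add the six new boundary components to $E$.  Denote
the new sheaves by primes.

A composition factor of $\KK'=\KK\boxtimes\KK_0\boxtimes\KK_0$ with
nonzero cohomology has the form $i_*\F$, where $i$ is the inclusion of
$Z\times\{(1,1)\}$ and $\F$ is a composition factor of $\KK$.  So the
hypothesis is preserved.  By the K\"unneth formula, the new conclusion
is equivalent to the old one, and
$\II'=\II\boxtimes\II_0\boxtimes\II_0$ has no cohomology.  From
$i^!\KK'=0$ and $i^!\II'=\II[-2]$ we get $i^!\CC'=\II[-1]$.  Hence
$\Hom(i_*\F,\CC')=0$ for every perverse sheaf $\F$.  As $\gr_0\CC'$ is
a semisimple subobject of $\CC'$, it has no composition factor
$i_*\F$, and so has no cohomology.  The same argument applies on
$Y\times\bP^1\times\bP^1$.  We may therefore assume
\eqref{eqn:stable}, and we drop the primes.

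Since $Y$ is transverse to the strata of $D$, the sheaves attached to
$Y$, $E|_Y$, and $\LL|_{M\cap Y}$ are the restrictions of those on
$Z$, shifted by $[-c]$.  Let $V_Y$ be the resulting polarized
Lefschetz space.  The maps $r:V\to V_Y$ and $g:V_Y\to V$ commute with
$N$ and $\omega$, and with $d$ up to sign.  By Lemma \ref{lem:split},
\[
V_Y=V'\oplus\ker g,\qquad\text{where } V'=\im r,
\]
and both summands are stable under the three operators.  Thus $V'$ is
itself a polarized Lefschetz space, and $(V'/NV')_0=0$ by
\eqref{eqn:stable}.  Lemma \ref{lem:curved} and the hypothesis give
$\Pi d^2=\Pi[E]\varphi=0$ on $V$.  As $\ker r=\ker\Pi$, this means
that $d^2=0$ on $V'$.  So Lemma \ref{lem:linear} applies to $V'$.

Now $H^a(V'/NV',d)$ is a direct summand of $H^a(V_Y/NV_Y,d)$.  By (T3)
and \eqref{eqn:stable}, the latter is the associated graded space of
$H^{a+n-c}(M\cap Y,\LL)$.  It vanishes for $a>0$, because $M\cap Y$ is
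affine.  By Lemma \ref{lem:linear}, $H^a(V'/NV',d)=0$ for $a<0$ as
well.  The restriction map of $E_1$ pages, $V/NV\to V_Y/NV_Y$, factors
through $V'/NV'$.  Hence, for $k<n-c$, the map
$H^k(M,\LL)\to H^k(M\cap Y,\LL)$ is zero on associated graded spaces.
It is strict by (T3), and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The local monodromy groups are abelian, so $U$ is admissible for each
composition factor of $\LL$.  We may thus assume that $\LL$ is
irreducible.  Since ampleness is an open condition, a positive
multiple of $\eta_s$ is the class of a divisor $E=B+E_0$, where $B$ is
a general very ample divisor and $E_0$ is effective with support $D$.
The divisor $D\cup B$ has simple normal crossings, and its complement
$M'=M\setminus B$ is affine.  The restriction of $\LL$ to $M'$ is
irreducible, and $U$ is admissible for it.  Take $c=s-1$.  By Lemma
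\ref{lem:kill} and Proposition \ref{prop:zero}, the map
\begin{equation} \label{eqn:res}
H^k(M',\LL)\to H^k(M'\cap Y,\LL)
\end{equation}
is zero for $k\le n-s$.

A positive class has positive degree on every irreducible complete
curve which meets $M$.  So the morphisms defined by
$\eta_1,\dots,\eta_c$ have finite fibers on $M$.  If a smooth variety
of dimension $m$ maps to a projective space with finite fibers, then
the pair formed by the variety and the preimage of a general
hyperplane is $(m-1)$-connected \cite[Part II, 1.2]{GM}.  Applying
this $c$ times shows that \eqref{eqn:res} is injective for $k\le n-c$.
Therefore $H^k(M',\LL)=0$ for $k\le n-s$.

For these $k$, the Gysin map $H^{k-2}(M\cap B,\LL)\to H^k(M,\LL)$ is
then surjective.  Its source is $H^{k-2}(M,\LL)$ by the same Lefschetz
theorem.  Induction on $k$ completes the proof of Theorem
\ref{thm:general}, and with it that of Theorem \ref{thm:main}.
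\end{proof}

\begin{rem}
One cannot allow two of the classes $\eta_i$ to be merely positive.
If $X$ is a triple point of a line arrangement, then $h+x_X$ is
positive and has square zero, while $H^0(M,\C)\ne0$.
\end{rem}

\section{Balanced Weights}
\label{sec:weights}

We return to the notation of the Introduction, and assume that $\A$ is
essential.  For a nested set $\sigma$, let
$x_\sigma=\prod_{X\in\sigma}x_X$ be the class of $D_\sigma$.  The
$x_\sigma$ with $|\sigma|=s$ span $H^{2s}(Z,\Q)$.  The open stratum of
each $D_\sigma$ is a product of arrangement complements, and has
trivial Picard group.  See \cite{DP,FY} for these facts.  We identify
$H^{2n}(Z,\R)$ with $\R$.

\begin{prop} \label{prop:dual}
Suppose that $H^k(M,\LL)\ne0$, with $s=n-k\ge1$.  Let $\Pi$ be a
product of $s-1$ classes which are positive and free.  Then there is a
class $\gamma\in H^{2k}(Z,\R)$ with the following properties.
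\begin{enumerate}
\item[(i)] $\gamma x_X=0$ if $X$ is not resonant, and
$\gamma\Pi\eta>0$ for every positive class $\eta$.
\item[(ii)] The numbers $\gamma(\sigma)=\gamma x_\sigma$, for
$|\sigma|=s$, form a nonzero balanced weight supported on the resonant
nested sets.
\item[(iii)] The numbers $c_X=\gamma\Pi x_X$ are nonnegative, and
$\sum_{X\subseteq H}c_X=1$ for every $H\in\A$.
\end{enumerate}
\end{prop}
\begin{proof}
The positive classes are the rational points of an open convex cone in
$H^2(Z,\R)$.  The kernel of $\eta\mapsto(\Pi\eta)|_U$ is a rational
subspace, so it misses this cone by Theorem \ref{thm:main}.  Some
linear form therefore vanishes on the kernel and is positive on the
cone.  It has the form $\eta\mapsto\ell((\Pi\eta)|_U)$, for a linear
form $\ell$ on $H^{2s}(U,\R)$.  By Poincar\'e duality, the pullback of
$\ell$ to $H^{2s}(Z,\R)$ is the product with a class $\gamma$, and
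$\gamma$ satisfies (i).  Scale $\gamma$ so that $\gamma\Pi h=1$.  Then
(iii) follows from \eqref{eqn:h}, since each $x_X$ is a limit of
positive classes.

The weight in (ii) is nonzero because the $x_\sigma$ span, and it has
the stated support by (i).  Let $\tau$ be nested with $s-1$ elements,
and let $v\in\R^\A$ be orthogonal to $\mathbf 1$ and to $e_{X'}$ for
all $X'\in\tau$.  By \eqref{eqn:h}, $\sum_X(v\cdot e_X)x_X=0$.
Multiplying by $\gamma x_\tau$ shows that $v$ is orthogonal to the
left side of \eqref{eqn:balance}.  So the weight is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights} (a) and (b)]
Part (a), and part (b) for $s=1$, are contained in Proposition
\ref{prop:dual}.  Let $s\ge2$, and assume that no resonant nested set
has more than $s$ elements.  Let $\sigma$ range over those with
exactly $s$ elements, and put $y_\sigma=x_\sigma|_U$.  As in the last
proof, every linear form $\ell$ on $H^{2s}(U,\R)$ gives a balanced
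weight $\ell(y_\sigma)$ supported on these sets.  Suppose that no such
weight is nonzero and nonnegative.  By Stiemke's theorem of the
alternative,
\[
\sum_\sigma a_\sigma y_\sigma=0
\]
for some rational numbers $a_\sigma>0$.

Blow up the proper transforms of the $D_\sigma$ in any order, to
obtain $\pi:Z'\to Z$.  This is again a simple normal crossing
compactification of $M$.  No center lies in the transform of a
nonresonant divisor, so $U'=\pi^{-1}(U)$ is admissible.  The sets
$D_\sigma\cap U$ are open strata, and are pairwise disjoint.  Let
$\epsilon_\sigma$ be the class of the exceptional divisor over
$D_\sigma$.  Divisor classes are trivial on $D_\sigma\cap U$, so the
following hold in $H^*(U',\Q)$, for $\alpha\in H^2(Z,\Q)$ and
$\sigma'\ne\sigma$:
\[
\epsilon_\sigma\,\pi^*\alpha=0,\qquad
\epsilon_\sigma\epsilon_{\sigma'}=0,\qquad
0=\prod_{X\in\sigma}(\pi^*x_X-\epsilon_\sigma)
=\pi^*y_\sigma+(-\epsilon_\sigma)^s.
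\]
Take a very ample class
$\omega=\pi^*\alpha-\sum m_\sigma\epsilon_\sigma$ on $Z'$.  Then
$m_\sigma>0$, and on $U'$ we obtain
\[
\omega^{s-1}\epsilon_\sigma=m_\sigma^{s-1}\pi^*y_\sigma,\qquad
\omega^s=\sum_\sigma b_\sigma\pi^*y_\sigma
\]
for some rational numbers $b_\sigma$.  For small rational $t>0$, the
class
\[
\eta=t\omega+\sum_\sigma(a_\sigma-tb_\sigma)\,m_\sigma^{1-s}\epsilon_\sigma
\]
is positive, and $\omega^{s-1}\eta$ restricts to
$\sum a_\sigma\pi^*y_\sigma=0$.  Theorem \ref{thm:general} gives
$H^k(M,\LL)=0$, a contradiction.
\end{proof}

\section{Comparison}
\label{sec:compare}

Xie's criterion \cite[Theorem 1.4]{Xi} says that a local system of
rank one is nonresonant unless there are numbers $c_X\ge0$, indexed by
the resonant edges, such that
\begin{equation} \label{eqn:xie}
\sum_{X\subseteq H}c_X=1\qquad\text{for every } H\in\A.
\end{equation}
Proposition \ref{prop:dual}(iii), whose proof does not use that $\A$
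is essential, gives this in every rank.

One can also apply Xie's criterion to a general $(k+1)$-plane, as is
done in \cite{CDO} for the one hyperplane condition.  This shows that
if $H^k(M,\LL)\ne0$, then \eqref{eqn:xie} has a solution supported on
edges of codimension at most $k+1$.  That conclusion is Proposition
\ref{prop:dual}(iii) with $\Pi=h^{s-1}$, since $h^{s-1}x_X=0$ when
$\dim X<s-1$.  The proposition says in addition that the solution
comes from a balanced weight of dimension $s$.  Example
\ref{exm:braid} shows that this can gain several degrees.

Theorem \ref{thm:main} is stronger than the criterion \eqref{eqn:xie}
already for $s=1$ and rank one, because it allows every ample class on
$Z$.  In this respect it also includes the familiar case of an ample
divisor supported on nonresonant components, compare \cite{EV,BDY}.

\begin{exm}
Take six general points $p_1,p_2,p_3,q_1,q_2,q_3$ in $\bP^2$.  Let
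$\A$ consist of the nine lines $p_iq_j$, and let $\LL$ have monodromy
$\exp(2\pi\sqrt{-1}/3)$ about each line.  The resonant edges are the
six points, and $c_X=1/2$ solves \eqref{eqn:xie}.  But $Z$ is a smooth
cubic surface, on which the nine lines add up to the ample class
$-3K_Z$.  So $\LL$ is nonresonant by Theorem \ref{thm:main}.
\end{exm}

Xie also proves a bipartition theorem for line arrangements
\cite[Theorem 1.6]{Xi}, by a different method.  We do not claim to
recover it.

In view of \eqref{eqn:xie} and Theorem \ref{thm:weights}(b), one would
like the balanced weight to be nonnegative in every degree.  The
relation between resonance and critical sets of master functions in
\cite{CDFV} points in the same direction.  The next example disproves
this, and establishes Theorem \ref{thm:weights}(c).

\begin{exm} \label{exm:signs}
In $\bP^5$, with coordinates $z,u_1,u_2,u_3,v_1,v_2$, consider nine
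hyperplanes divided into four blocks.  For $i=1,2,3$, the block $B_i$
consists of $u_i=0$ and $u_i=z$.  The block $B_4=\{G_1,G_2,G_3\}$
consists of $v_1=0$, $v_2=0$, and $v_1+v_2=z$.  Let $\LL$ be the rank
one local system of the function
\[
\prod_{i=1}^3\Bigl(\frac{u_i-z}{u_i}\Bigr)^{1/2}.
\]
The hyperplane $S=\{z=0\}$ is not in $\A$, and $\LL$ is trivial on
$M\cap S$.  The complement $M\setminus S$ is the product of
$(\C\setminus\{0,1\})^3$ with a surface, and $\LL$ is nontrivial on
each of the three curves.  So $H^1(M\setminus S,\LL)=0$ by the
K\"unneth formula.  The Gysin map $H^0(M\cap S,\LL)\to H^2(M,\LL)$ is
therefore injective, and $H^2(M,\LL)\ne0$.  Here $s=3$.

Each block expresses $z$ in one way as a combination of its linear
forms, and the differences of these expressions span all the linear
relations.  So the minimal dependent sets are the unions of two
blocks.  The dense edges are thus the hyperplanes, together with the
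intersections $X_I$ of the blocks indexed by $I\subset\{1,2,3,4\}$,
for $|I|=2,3$.  The resonant ones are the $G_a$ and the $X_I$.  If
$4\notin I$ and $a\neq b$, then $G_a\cap G_b\cap X_I$ is dense or
empty.  The same is true of $X_I\cap X_J$ for incomparable $I,J$.
Hence the resonant nested triples are
\[
\{G_1,G_2,G_3\},\qquad \{G_a,G_b,X_I\}\ \ (4\in I),\qquad
\{G_a,X_I,X_J\}\ \ (I\subsetneq J).
\]
Let $\gamma$ be a nonnegative balanced weight supported on these
triples.  We evaluate the left side of \eqref{eqn:balance} for four
kinds of $\tau$.
\begin{enumerate}
\item Let $\tau=\{G_a,G_b\}$.  The value at the third member of $B_4$
is the sum of all the weights $\gamma(\tau\cup\{X\})$.  It must equal
the value on each of $B_1,B_2,B_3$.  Every $e_X$ in the sum vanishes
on one of these blocks, so all the weights are zero.  Only triples of
the third type remain.
\item Let $\tau=\{X_I,X_J\}$, with $4\in I\subsetneq J$.  The value at
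$G_a$ is $\gamma(\tau\cup\{G_a\})$.  It must equal the value on the
other block indexed by $I$, which is zero.
\item Let $\tau=\{G_a,X_{I\cup\{4\}}\}$, with $|I|=2$ and $4\notin I$.
The only remaining term is that of $X_I$.  Comparing a block indexed
by $I$ with $G_b$, $b\ne a$, shows that its weight is zero.
\item Let $\tau=\{G_a,X_I\}$, with $I$ as in (3).  The only remaining
term is that of $X_{\{1,2,3\}}$.  Comparing the block indexed by
$\{1,2,3\}\setminus I$ with $G_b$ shows that its weight is zero.
\end{enumerate}
Thus $\gamma=0$.
\end{exm}

This example concerns the nested sets of the model $Z$.  We do not
know whether a nonnegative weight always exists after subdividing the
resonant part of the nested set fan.

\section{An application to Milnor fibers}
\label{sec:mf}

Let $F\subset\C^{n+1}$ be the Milnor fiber of $\A$, and let $m_X$ be
the number of hyperplanes containing the edge $X$.  Let $\lambda$ be a
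root of unity whose order $\nu$ divides $|\A|$.  The
$\lambda$-eigenspace $H^k(F,\C)_\lambda$ of the monodromy has the same
dimension as $H^k(M,\LL)$, where $\LL$ has rank one and monodromy
$\lambda$ about every hyperplane \cite{CS}.  A dense edge $X$ is
resonant for $\LL$ exactly when $\nu$ divides $m_X$.  Theorems
\ref{thm:main} and \ref{thm:weights} give the following.

\begin{cor} \label{cor:mf}
Let $\A$ be essential, and suppose that $H^k(F,\C)_\lambda\ne0$ with
$k<n$.  Then $h^{n-k}$ is not in the ideal generated by the $x_X$ with
$\nu\nmid m_X$.  Moreover, the nested sets of $n-k$ edges with
multiplicities divisible by $\nu$ carry a nonzero balanced weight.
\end{cor}

The first condition can be tested by using \eqref{eqn:h} repeatedly,
with a hyperplane adapted to each monomial.  We illustrate this in a
classical case.

\begin{exm} \label{exm:braid}
Let $\A$ be the braid arrangement on $q$ strands, in $\bP^{q-2}$, with
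hyperplanes $H_{ab}$, and let $\nu>1$.  The dense edges correspond to
the subsets $I\subset\{1,\dots,q\}$ with $2\le|I|<q$, and have
multiplicity $\binom{|I|}{2}$.  Two of them are nested only if the
subsets are comparable or disjoint.  Consider a monomial
$x_{I_1}\cdots x_{I_t}$ with $I_1\subsetneq\dots\subsetneq I_t$.
Multiply it by $h$, using \eqref{eqn:h} for a hyperplane $H_{ab}$ with
$a\in I_t$ and $b\notin I_t$.  Every surviving term extends the chain
by a larger set.  So $h^s$ is a sum of monomials of chains of length
$s$.

Let $\rho$ be the number of integers $i$ with $2\le i<q$ and
$\nu\mid\binom i2$.  Then $h^{\rho+1}$ lies in the ideal of Corollary
\ref{cor:mf}, and
\[
H^k(F,\C)_\lambda=0\quad\text{for } k<q-2-\rho.
\]
For $q=9$ and $\nu=6$ this gives vanishing for $k\le5$.  The criterion
\eqref{eqn:xie} applied to general linear sections gives only $k\le1$,
since the edges with $|I|=4$ are resonant, have codimension three, and
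cover all hyperplanes equally often.
\end{exm}

\section{Generalizations}
\label{sec:gen}

Theorem \ref{thm:general} applies to any smooth quasiprojective
variety.  For an arrangement of hypersurfaces in $\bP^n$, with
arbitrary singularities, take $Z$ to be an embedded resolution
obtained by blowing up centers in the boundary.  The class $h$ is
again positive and free.  So $H^i(M,\LL)=0$ for $i\le k$ whenever a
general $k$-plane is homologous in $Z$ to a rational cycle on the
components whose monodromy does not have the eigenvalue $1$.  In
higher rank one may also use strata along which the commuting local
monodromies have no common fixed vector, even if each of them has one.

If $U$ contains a complete irreducible subvariety of dimension $s$
which meets $M$, then all the products in Theorem \ref{thm:general}
are nonzero on $U$.  Our last example shows that cohomology in degree
$n-s$ need not be accompanied by such a subvariety.  So, in this
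generality, the hypothesis cannot be replaced by the absence of
complete subvarieties of dimension $s$.

\begin{exm}
Let $Z$ be the Hilbert scheme of two points in $\bP^m$, $m\ge2$, so
that $n=2m$.  Let $D$ be the divisor of nonreduced subschemes, and let
$\LL$ be the sign local system of the double cover of $M$ by ordered
pairs of distinct points.  Then $U=M$ is admissible.  The variety $M$
fibers over the Grassmannian of lines, which has dimension $n-2$.  The
fiber is the complement of a smooth conic in $\bP^2$, and is
rationally acyclic.  Hence $H^{2n-2}(U,\Q)=0$, and Theorem
\ref{thm:general} gives $H^k(M,\LL)=0$ for $k\le1$.

This range is sharp, because the difference of the two hyperplane
classes on $\bP^m\times\bP^m$ gives a nonzero element of $H^2(M,\LL)$.
However, every subvariety of $\bP^m\times\bP^m$ of dimension at least
$m$ meets the diagonal.  So $U$ contains no complete subvariety of
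dimension $n-2$.
\end{exm}

\end{document}
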